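\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\df}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title[Normal Forms and Counts for Morse Complex Sequences]{Normal Forms and Counts for Morse Complex Sequences of Legendrian Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henry mapped the equivalence classes of Morse complex sequences on a Legendrian front onto the chain homotopy classes of augmentations, and Henry and Rutherford proved that this map is bijective. For two-bridge fronts Henry also found a unique normal form and counted the classes. We give a unique normal form for every front over every field, which inverts the map explicitly, and we determine how complicated the count can be. The number of classes over $\ff_q$ is a polynomial in $q$ for fronts with at most four left cusps, and need not be for fronts with eight. After $q$ and $q^2-1$ are inverted, the counts for Legendrian knots span the point counts of all schemes of finite type over $\zz$.
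\end{abstract}

\maketitle

\section{Introduction}

Legendrian knots in standard contact $\mathbb{R}^3$ have two main sources of non-classical invariants. Holomorphic disks give the Chekanov--Eliashberg DGA \cite{Che} and its augmentations. Generating families give invariants of Morse type. A \emph{Morse complex sequence} (MCS) is a combinatorial model of a generating family, proposed by Pushkar and developed by Henry \cite{Hen}. It records the Morse complexes and handleslides of a one-parameter family of functions by marks on the front. This article concerns the correspondence between MCSs and augmentations, and the set which that correspondence identifies.

We first recall what is known. Let $\Sigma$ be a generic front of a Legendrian knot with rotation number zero.

\begin{thm}[\cite{Hen,HR1}]\label{thm:known}
Over $\zz_2$ there is a bijection $\widehat\Psi$ from the equivalence classes of MCSs on $\Sigma$ to the chain homotopy classes of augmentations.
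\end{thm}

The construction of $\widehat\Psi$ and its surjectivity are the main theorem of \cite{Hen}. Injectivity is due to Henry and Rutherford \cite{HR1}. Over any field, Ng, Rutherford, Shende, Sivek and Zaslow \cite{NRSSZ} identify a category of augmentations with a category of sheaves, by way of Morse complexes. These results do not say what the classes are. The two standard forms in \cite{Hen} are not unique in general, and a classification was given there only in the following case.

\begin{thm}[\cite{Hen}]\label{thm:twobridge}
If $\Sigma$ has two left cusps, then each MCS class over $\zz_2$ has a unique representative in $S\bar R_g$-form. The number of classes is $\sum_\rho 2^{\nu(\rho)}$, where $\rho$ runs over the graded normal rulings and $\nu(\rho)$ is the number of graded departure-return pairs.
\end{thm}

Two related counts are governed by rulings for all fronts. The number of augmentations to $\ff_q$ is a polynomial in $q$ \cite{HR2}, and a weighted count of their classes is given by the ruling polynomial \cite{NRSS}. It is observed in \cite{NRSS} that the unweighted count does not obey the same formula. One may still ask whether Theorem~\ref{thm:twobridge} holds for all fronts, with a subtler weight on each ruling. We show that its first half does extend, and that its second half fails as badly as it can.

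\subsection{Results}

An augmentation $\eps$ determines an MCS $\CC_\eps$ in $A$-form, with one mark beside each augmented crossing. In Section~\ref{sec:hom} we single out certain crossings, the \emph{pivots} of $\eps$, and call $\eps$ \emph{reduced} if it vanishes on them.

\begin{thm}\label{thm:main}
Let $\Sigma$ be any generic front of a Legendrian link with a $\zz$-valued Maslov potential, and let $\ff$ be any field. Each MCS class over $\ff$ contains $\CC_\eps$ for exactly one reduced augmentation $\eps$, and each chain homotopy class contains exactly one reduced augmentation. The map $\widehat\Psi$ is the bijection that matches these representatives. They can be computed with a number of field operations polynomial in the size of the marked front.
\end{thm}

Let $N_\Sigma(q)$ be the number of these classes over $\ff_q$, with one base point on each component. For a knot $K$ this is a Legendrian isotopy invariant $N_K(q)$, and $N_K(2)$ is the number studied in \cite{Hen,HR1}.

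\begin{thm}\label{thm:bridge}
\begin{enumerate}
\item If no vertical line meets $\Sigma$ in more than eight points, and in particular if $\Sigma$ has at most four left cusps, then $N_\Sigma(q)$ is a polynomial in $q$ with integer coefficients.
\item There is a Legendrian knot $K$, having a front with eight left cusps, for which $N_K(q)$ is not a polynomial in $q$.
\end{enumerate}
\end{thm}

Put $\Lambda=\zz[q,q^{-1},(q^2-1)^{-1}]$.

\begin{thm}\label{thm:universal}
For every scheme $X$ of finite type over $\zz$ there are Legendrian knots $K_1,\dots,K_r$ with rotation number zero and $c_1,\dots,c_r\in\Lambda$ such that
\[
\#X(\ff_q)=\sum_{i=1}^r c_i(q)\,N_{K_i}(q)
\]
for all prime powers $q$. Conversely, each $N_K$ is a $\Lambda$-multiple of such a point count.
\end{thm}

In particular, no formula that sums polynomial weights over rulings can count the classes for all fronts. Corollary~\ref{cor:char2} shows that this remains so in characteristic two.

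We have not decided whether $N_\Sigma$ is always a polynomial for fronts with five, six or seven left cusps. Also, the proof of Theorem~\ref{thm:bridge}(2) gives a finite list of fronts, one of which works, without saying which.

The bijectivity in Theorem~\ref{thm:main} is not new over $\zz_2$, and over other fields it is close to \cite{NRSSZ}. We reprove it in matrix form, using the sweeping of marks from \cite{Hen} and the treatment of homotopies from \cite{HR1}. The normal form comes from an elimination in the style of Belitskii's algorithm \cite{Ser}. The formulation of Theorem~\ref{thm:universal} is modeled on the theorem of Belkale and Brosnan on graph hypersurfaces \cite{BB}, and the last step of its proof is von Staudt's arithmetic, as in Mn\"ev's theorem \cite{Mn}.

\subsection{Outline of the article}

Section~\ref{sec:back} describes augmentations, homotopies and MCSs by matrices. Reduced augmentations are introduced in Section~\ref{sec:hom}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:relate}. Section~\ref{sec:count} writes $N_\Sigma$ as a count of paths. We evaluate this count for narrow fronts in Section~\ref{sec:four}. In Section~\ref{sec:many} we use it to encode configurations of points on a projective line, which proves Theorems~\ref{thm:bridge}(2) and~\ref{thm:universal}.

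\section{Background}\label{sec:back}

The \emph{singularities} of $\Sigma$ are its crossings and cusps. Generic means that they have distinct $x$-coordinates. The Maslov potential $\mu$ is larger by one on the upper strand of each cusp.

\subsection{Matrix notation}

The vertical lines through the singularities cut the plane into \emph{strips}. In a strip, number the strands from top to bottom and let $e_1,e_2,\dots$ be a basis of a graded $\ff$-vector space, with $|e_l|=\mu(l)$. Matrices act on row vectors, so products are read from left to right. The matrix unit $E_{lm}$ sends $e_l$ to $e_m$. Triangular means upper triangular.

A \emph{differential} is a strictly triangular matrix $d$ of degree $-1$ with $d^2=0$. A \emph{map} $g\colon d\to d'$ is a triangular matrix of degree $0$ with $dg=gd'$. Two maps are \emph{homotopic}, written $\simeq$, if their difference is $dY+Yd'$ with $Y$ strictly triangular of degree $1$. Homotopic maps have the same diagonal and superdiagonal. If there is a unipotent map $d\to d'$, then $d$ and $d'$ have the same superdiagonal.

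The two strands at a singularity are always numbered $i,i+1$. We put $E=E_{i,i+1}$ and let $P$ be the matrix exchanging $e_i$ and $e_{i+1}$. A crossing $c$ has degree $|c|=\mu(i)-\mu(i+1)$, computed on its left. The following operation $\Phi$ carries differentials, and maps $g\colon d\to d'$, across a singularity.

\begin{itemize}
\item At a left cusp, extend $d$ by $e_i\mapsto e_{i+1}$ and extend $g$ by the identity.
\item At a crossing, conjugate by $P$. This is defined only on matrices whose $(i,i+1)$ entry is zero.
\item At a right cusp, $\Phi$ is defined only if $t=d_{i,i+1}\neq0$. For $l\ne i,i+1$ set
\begin{gather*}
e_l\iota=e_l-t^{-1}d_{l,i+1}e_i,\qquad e_l\pi=e_l,\\
e_i\pi=0,\qquad e_{i+1}\pi=-t^{-1}\sum_{m>i+1}d_{im}e_m.
\end{gather*}
Then $\Phi(d)=\iota d\pi$ and $\Phi(g)=\iota g\pi'$, where $\pi'$ is formed from $d'$.
\end{itemize}

In the last case $\pi$ is the quotient by the subcomplex spanned by $e_i$ and $e_id$. One checks on basis vectors that $\iota\pi=1$ and $1-\pi\iota=d\kappa+\kappa d$, where $\kappa=t^{-1}E_{i+1,i}$. Hence $\iota$ is also a chain map.

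\begin{lem}\label{lem:Phi}
Whenever it is defined, $\Phi(g)$ is a map $\Phi(d)\to\Phi(d')$, which is invertible or unipotent if $g$ is. Moreover $\Phi(g_1g_2)\simeq\Phi(g_1)\Phi(g_2)$. At a cusp, $\Phi$ preserves homotopy. At a crossing it preserves homotopies with $Y_{i,i+1}=0$, a condition that is automatic unless $|c|=-1$.
\end{lem}

\begin{proof}
Only the right cusp needs comment. For triangular $X$, the matrix $\iota X\pi'$ differs from the corresponding submatrix of $X$ only in entries $(l,m)$ with $l<i$ and $m>i+1$. So it is triangular, with the same diagonal entries. The difference $\Phi(g_1g_2)-\Phi(g_1)\Phi(g_2)$ has the null-homotopy $\iota g_1\kappa' g_2\pi''$, which is supported in the same entries.
\end{proof}

\subsection{The Chekanov--Eliashberg DGA}

We use the DGA of Ng's resolution of $\Sigma$ \cite{Ng}, with a base point at each right cusp. It is generated by the crossings $c$, the right cusps $z$ in degree $1$, and units $t_z$ in degree $0$. Counting the portions of disks to the left of a strip gives a strictly triangular matrix $A=(a_{lm})$, with $|a_{lm}|=\mu(l)-\mu(m)-1$ and
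\[
\df a_{lm}=\sum_r(-1)^{|a_{lr}|+1}a_{lr}a_{rm},\qquad \df c=a_{i,i+1},\qquad \df z=a_{i,i+1}-t_z .
\]
Here $\df c$ and $\df z$ use the matrix just to their left. The matrix $A'$ in the next strip is obtained as follows. A left cusp inserts two rows and columns, which vanish except for $a'_{i,i+1}=1$. At a crossing, $a'_{i,i+1}=0$, and for $l<i$ and $m>i+1$,
\begin{align*}
a'_{l,i+1}&=a_{li},& a'_{li}&=a_{l,i+1}+a_{li}c,\\
a'_{im}&=a_{i+1,m},& a'_{i+1,m}&=a_{im}-(-1)^{|c|}c\,a_{i+1,m}.
\end{align*}
The other entries are unchanged. At a right cusp, $a'_{lm}=a_{lm}-a_{l,i+1}t_z^{-1}a_{im}$ plus terms containing $z$. See \cite{Hen,Siv} for these formulas mod $2$, \cite[Section 6]{NRSSZ} for the signs, and \cite[Section 3]{Su} for arbitrary fronts. Conventions differ by changing the signs of generators or inverting $t_z$, which has no effect below.

An \emph{augmentation} is a graded algebra homomorphism $\eps$ to $\ff$ with $\eps\df=0$. A \emph{chain homotopy} from $\eps$ to $\eps'$ is a linear map $H$ to $\ff$ of degree $1$ with
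\[
H(xy)=H(x)\eps'(y)+(-1)^{|x|}\eps(x)H(y),\qquad \eps-\eps'=H\df .
\]
Such an $H$ is determined by its values on the $n_{-1}$ crossings of degree $-1$, and it suffices to check the second equation on generators \cite[Lemma 2.18]{Kal}. Chain homotopy is an equivalence relation \cite{FHT}.

Put $M_c=1+\eps(c)E$. Thus $M_c=1$ unless $|c|=0$.

\begin{lem}\label{lem:matrix}
\begin{enumerate}
\item Values $\eps(c)$ at the degree $0$ crossings come from an augmentation if and only if the recursion $d\mapsto\Phi(d)$ at cusps and $d\mapsto\Phi(M_c^{-1}dM_c)$ at crossings is defined throughout. Then $d=\eps(A)$ and $\eps(t_z)=d_{i,i+1}$.
\item Let $\eps,\eps'$ be augmentations. Values $H(c)$ at the degree $-1$ crossings give a chain homotopy if and only if the recursion $g\mapsto\Phi(g)$ at cusps and
\begin{equation}\label{eq:rec}
g\mapsto\Phi\bigl(M_c^{-1}\,(g+H(c)(dE+Ed'))\,M'_c\bigr)
\end{equation}
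at crossings is defined throughout. Equivalently, $\eps(c)-\eps'(c)=g_{i,i+1}$ at every degree $0$ crossing. Then $g=1+H(A)$ is a unipotent map $d\to d'$.
\item Given $\eps$ and arbitrary values $H(c)$, there is a unique $\eps'$ such that $H$ is a chain homotopy from $\eps$ to $\eps'$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow by applying $\eps$ and $H$ to the formulas for $A'$, one strip at a time. Both maps kill every term containing $z$. Since $g$ is a unipotent map, $\eps(t_z)=\eps'(t_z)$ holds automatically. For (3), which is also proved in \cite{NRSS}, define $\eps'(c)=\eps(c)-g_{i,i+1}$ from left to right. At each stage $d$ and $d'$ have the same superdiagonal, so the recursion in (1) is defined for $\eps'$.
\end{proof}

\subsection{Morse complex sequences}

A \emph{mark} is a vertical segment joining strands $l<m$ of equal potential, together with a coefficient $a\in\ff$. We identify it with the matrix $1+aE_{lm}$.

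\begin{defn}
An \emph{MCS} is a finite set of marks for which the following sequence of differentials is defined. Moving from left to right, replace $d$ by $M^{-1}dM$ at a mark $M$ and by $\Phi(d)$ at a singularity. Two MCSs are \emph{equivalent} if they are related by these moves and their inverses.
\begin{itemize}
\item[(M1)] Within a strip, replace consecutive marks by others with the same product.
\item[(M2)] Slide a mark past a crossing, unless it joins the two crossing strands.
\item[(M3)] Slide a mark past a cusp, if neither end is on a strand of the cusp.
\item[(M4)] Delete a mark $1+aE_{li}$ or $1+aE_{i+1,m}$ just left of a right cusp.
\item[(M5)] Insert marks with product $1+dY+Yd$, where $Y=aE_{lm}$ has degree $1$ and $l<m$.
\end{itemize}
\end{defn}

In (M2)--(M4), $\Phi$ sends the mark to the mark on the other side, or to $1$. So each move produces an MCS.

Over $\zz_2$ these are Henry's MCSs with simple births, which by \cite[Proposition 3.17]{Hen} give the same set of classes as all MCSs. The five moves correspond to his moves 1--6, 7--10, 11--14, 15--16 and 17. Moves 1--6 generate (M1), because they put any sequence of marks in a fixed order and an ordered sequence is determined by its product.

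By Lemma~\ref{lem:matrix}(1), placing $M_c$ just left of each degree $0$ crossing gives an MCS $\CC_\eps$, and every MCS of this shape arises from a unique augmentation. These MCSs are said to be in \emph{$A$-form}. Henry's map satisfies $\widehat\Psi[\CC_\eps]=[\eps]$ \cite[Corollary 6.21]{Hen}.

\section{Chain Homotopy Classes of Augmentations}\label{sec:hom}

Fix an augmentation $\eps$. Extend a vector of values $H\in\ff^{n_{-1}}$ by the product rule with $\eps'=\eps$. For a degree $0$ crossing $c$, put $\lambda_c(H)=H(\df c)$. This is a linear form in $H$, and it depends only on the values of $\eps$ to the left of $c$.

\begin{defn}
The crossing $c$ is a \emph{pivot} of $\eps$ if $\lambda_c$ is not in the span of the forms $\lambda_{c'}$ with $c'$ to the left of $c$. We call $\eps$ \emph{reduced} if it vanishes at all of its pivots.
\end{defn}

\begin{lem}\label{lem:pivot}
Consider the augmentations that are homotopic to $\eps$ and agree with it to the left of $c$. If $c$ is a pivot, their values at $c$ fill $\ff$. Otherwise they all take the value $\eps(c)$.
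\end{lem}

\begin{proof}
Take any $H$, and let $\eps'$ be given by Lemma~\ref{lem:matrix}(3). As long as $\eps'$ agrees with $\eps$ to the left of $c'$, we have $\eps(c')-\eps'(c')=\lambda_{c'}(H)$. So $\eps'$ agrees with $\eps$ to the left of $c$ exactly when all the earlier forms vanish on $H$. In that case $\eps'(c)=\eps(c)-\lambda_c(H)$.
\end{proof}

\begin{prop}\label{prop:reduced}
Each chain homotopy class contains exactly one reduced augmentation.
\end{prop}

\begin{proof}
Go through the degree $0$ crossings from left to right. Whenever the current crossing is a pivot, use Lemma~\ref{lem:pivot} to make the value there zero. This changes no earlier value and no earlier pivot, so the result is reduced. If two homotopic reduced augmentations differed, the first crossing at which they differ would be a pivot of both. Both would then vanish there.
\end{proof}

\section{Relating MCSs and Augmentations}\label{sec:relate}

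\subsection{Sweeping marks}

\begin{lem}\label{lem:explode}
Two sequences of marks in a strip whose products are homotopic maps $d\to d'$ are related by \textup{(M1)} and \textup{(M5)}.
\end{lem}

\begin{proof}
Write $[Y]=dY+Yd$. The two products differ by a factor $1+[Y]$, which we must write as a product of factors as in (M5). Let $Y_1$ be a term of $Y$ closest to the diagonal. Since $[Y_1]$ commutes with $d$,
\[
1+[Y]=(1+[Y_1])(1+[Y']),\qquad Y'=(1+[Y_1])^{-1}(Y-Y_1).
\]
The matrix $Y'$ has fewer terms at that distance from the diagonal, and none closer. The claim follows by induction.
\end{proof}

\begin{lem}\label{lem:sweep}
Suppose marks with product $g$ lie just left of a singularity and $\Phi(g)$ is defined. Then MCS moves replace them by marks with product $\Phi(g)$ just right of it.
\end{lem}

\begin{proof}
At a left cusp use (M3). At a crossing, $g_{i,i+1}=0$, so $g$ is a product of marks that do not join the crossing strands, and (M2) applies.

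At a right cusp, Lemmas~\ref{lem:Phi} and~\ref{lem:explode} reduce the claim to a single mark $g\colon d\to d'$, which we may replace by any homotopic product. The marks not covered by (M3) or (M4) are $1+aE_{l,i+1}$ with $l<i$ and $1+aE_{im}$ with $m>i+1$. Take $Y=at^{-1}E_{li}$ in the first case and $Y=at^{-1}E_{i+1,m}$ in the second. In $g-dY-Yd'$ the original entry cancels, and what remains is a product of marks covered by (M3) and (M4).
\end{proof}

\begin{cor}\label{cor:Aform}
Every MCS is equivalent to one in $A$-form.
\end{cor}

\begin{proof}
Sweep the marks to the right. At a degree $0$ crossing, write their product as $(1+xE)g$ with $g_{i,i+1}=0$. Leave the first factor behind and sweep the second.
\end{proof}

\subsection{Comparing two MCSs}

Let $\CC$ and $\CC'$ be MCSs. In a given strip, let $M$ and $M'$ be the products of their marks. A \emph{comparison} of $\CC$ with $\CC'$ assigns to each strip unipotent maps $g^-$ and $g^+$, from the differentials of $\CC$ to those of $\CC'$ at the left and right ends of the strip. We require that $Mg^+\simeq g^-M'$, and that $\Phi$ carries each $g^+$ to the $g^-$ of the next strip.

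\begin{prop}\label{prop:compare}
Two MCSs are equivalent if and only if they admit a comparison.
\end{prop}

\begin{proof}
Comparisons can be composed: multiply the maps $g^+$, and define each $g^-$ by applying $\Phi$. This is a comparison by Lemma~\ref{lem:Phi}. The moves (M1) and (M5) give comparisons with all $g^\pm=1$. For the other moves and their inverses, take $g^+$ at the singularity involved to be the mark or its inverse. So equivalent MCSs admit a comparison.

Conversely, suppose a comparison is given. For an end of a strip, form the MCS that consists of $\CC$ to the left of that point, marks with product $g^\pm$ at the point, and $\CC'$ to the right. Lemma~\ref{lem:explode} moves the junction across a strip, and Lemma~\ref{lem:sweep} moves it across a singularity. With the junction at the far left this MCS is $\CC'$, and at the far right it is $\CC$.
\end{proof}

\begin{prop}\label{prop:homotopic}
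The MCSs $\CC_\eps$ and $\CC_{\eps'}$ admit a comparison if and only if $\eps$ and $\eps'$ are chain homotopic.
\end{prop}

\begin{proof}
A chain homotopy gives a comparison by Lemma~\ref{lem:matrix}(2). Take $g^-=g$, and take $g^+$ to be the matrix to which $\Phi$ is applied.

Conversely, given a comparison, we choose the values $H(c)$ from left to right so that the recursion of Lemma~\ref{lem:matrix}(2) is defined and $g\simeq g^-$ in every strip. Cusps are handled by Lemma~\ref{lem:Phi}. At a crossing, $g^+\simeq M_c^{-1}gM_c'$ by some homotopy $Y$. The $(i,i+1)$ entry of $g^+$ vanishes, so \eqref{eq:rec} is defined. Put $H(c)=Y_{i,i+1}$, which is zero unless $|c|=-1$. The remaining homotopy $Y-H(c)E$ is preserved by $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:Aform} and Propositions~\ref{prop:compare} and~\ref{prop:homotopic}, the rule $[\CC_\eps]\mapsto[\eps]$ is a well-defined bijection. Proposition~\ref{prop:reduced} gives the unique representatives. To compute them, first sweep as in Corollary~\ref{cor:Aform}. Then, at each degree $0$ crossing, solve one linear system for $H$ and apply Lemma~\ref{lem:matrix}(3). The forms $\lambda_c$ are obtained by applying $H$ to the recursion for $A$. Every step is an operation on matrices of polynomial size.
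\end{proof}

\section{Counting MCS Classes}\label{sec:count}

Let $\ff=\ff_q$, and let $\Sigma$ have $b$ left cusps and $\ell$ components. Keeping one base point on each component amounts to fixing $t_z=\pm1$ at the other $b-\ell$ right cusps. The values $t_z$ are constant on classes. Rescaling the two strands that leave a left cusp by a common unit acts on MCS classes. If one left cusp on each component is left alone, these rescalings act simply transitively on the values of the $b-\ell$ units $t_z$. So the number of classes with all right cusps based is $(q-1)^{b-\ell}N_\Sigma(q)$.

Let $Z_\Sigma(q)$ be the number of pairs $(\eps,H)$ in which $H$ is a chain homotopy from $\eps$ to itself. The next statement is a form of Burnside's lemma; compare \cite{NRSS}.

\begin{prop}\label{prop:burnside}
$Z_\Sigma(q)=q^{n_{-1}}(q-1)^{b-\ell}N_\Sigma(q)$.
\end{prop}

\begin{proof}
If $\eps$ has $p(\eps)$ pivots, it has $q^{n_{-1}-p(\eps)}$ homotopies to itself. Select a member of a given class by choosing its values from left to right, each uniformly among those still possible. By Lemma~\ref{lem:pivot}, $\eps$ is selected with probability $q^{-p(\eps)}$. These probabilities sum to $1$, so each class contributes $q^{n_{-1}}$.
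\end{proof}

A \emph{state} in a strip is a pair $(d,h)$, where $d$ is a differential and $h\colon d\to d$ is a strictly triangular map. Put $g=1+h$ in Lemma~\ref{lem:matrix}. Then $Z_\Sigma(q)$ counts the paths of states across $\Sigma$, with the following steps.
\begin{itemize}
\item[(S1)] At a cusp, pass to $\Phi(d)$ and $\Phi(1+h)-1$, if these are defined.
\item[(S2)] If $|c|=0$, require $h_{i,i+1}=0$, choose $x\in\ff_q$, and conjugate by $(1+xE)P$.
\item[(S3)] If $|c|=-1$, choose $y\in\ff_q$, add $y(dE+Ed)$ to $h$, and conjugate by $P$.
\item[(S4)] At any other crossing, require $d_{i,i+1}=0$ and conjugate by $P$.
\end{itemize}
Conjugating $X$ by $f$ means forming $f^{-1}Xf$. Let $Z_j(d,h)$ be the number of paths from the state $(d,h)$ in strip $j$ to the right end.

\begin{lem}\label{lem:invariance}
If $f\colon d\to d'$ is an invertible map and $h'\simeq f^{-1}hf$, then $Z_j(d,h)=Z_j(d',h')$.
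\end{lem}

\begin{proof}
We use descending induction on $j$. The requirements in the steps hold for both states or for neither. For (S1) and (S4), the next states are related by $\Phi(f)$, by Lemma~\ref{lem:Phi}. For (S2), match $x$ with the unique $x'$ for which $(1-xE)f(1+x'E)$ has $(i,i+1)$ entry zero, and apply $\Phi$ to this matrix. For (S3), $f_{i,i+1}=0$ by degree, and $f^{-1}Ef$ has a nonzero $(i,i+1)$ entry. So a bijective affine change $y\mapsto y'$ cancels the $(i,i+1)$ entry of the homotopy, and Lemma~\ref{lem:Phi} applies again.
\end{proof}

\section{Four-Bridge Legendrian Knots}\label{sec:four}

\subsection{Coordinates on states}

Every differential on a path is acyclic. By Barannikov's theorem \cite{Bar}, it is conjugate by an invertible triangular matrix of degree $0$ to a differential $d_\rho$ of the following form. The strands are divided into \emph{pairs} by a pairing $\rho$, and $d_\rho$ sends the upper basis vector of each pair to the lower one. By Lemma~\ref{lem:invariance} we need only consider states $(d_\rho,h)$, with $h$ taken up to homotopy.

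Write $a>a'$ for strands if $\mu(a)<\mu(a')$, or if the potentials agree and $a$ lies above $a'$. Each pair has one strand of even potential and one of odd potential. Write $\alpha\succ\beta$ for pairs if the strand of $\alpha$ is the greater one in both parities.

There is a nonzero chain map of degree $0$ from $\alpha$ to $\beta$ only if the potentials of $\beta$ equal those of $\alpha$ or exceed them by one. Such maps are the multiples of $e_{\alpha\beta}$, which sends each strand of $\alpha$ to the strand of $\beta$ with the same potential, if there is one. For $\alpha\ne\beta$, this map is triangular exactly when $\alpha\succ\beta$. It is null-homotopic exactly when some strand $a$ of $\alpha$ lies above a strand of $\beta$ of potential $\mu(a)+1$.

We draw an \emph{arrow} $\alpha\to\beta$ if $e_{\alpha\beta}$ is defined, triangular and not null-homotopic. Equivalently, $\alpha\succ\beta$, and any strands $a\in\alpha$ and $a'\in\beta$ of opposite parity satisfy
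\[
\mu(a')<\mu(a),\quad\text{or}\quad \mu(a')=\mu(a)+1\text{ and $a'$ lies above $a$}.
\]
Arrows join only interlaced pairs. The displayed condition is monotone in $a$ and $a'$. So if $\alpha\succ\beta\succ\gamma$ and $\alpha\to\gamma$, then $\alpha\to\beta\to\gamma$ and $e_{\alpha\beta}e_{\beta\gamma}=e_{\alpha\gamma}$. We call this \emph{convexity}.

Up to homotopy, $h=\sum u_{\alpha\beta}e_{\alpha\beta}$, summed over the arrows. We set $u_{\alpha\beta}=0$ when there is no arrow. If $\alpha\to\beta$, conjugation by $1+xe_{\alpha\beta}$ acts by
\begin{equation}\label{eq:conj}
u_{\gamma\beta}\mapsto u_{\gamma\beta}+xu_{\gamma\alpha}\quad(\gamma\to\beta),\qquad
u_{\alpha\gamma}\mapsto u_{\alpha\gamma}-xu_{\beta\gamma}\quad(\alpha\to\gamma),
\end{equation}
and fixes the other coordinates.

We now express the steps in these coordinates. For $d$ alone this is the usual analysis leading to normal rulings \cite{Bar,HR2}.

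A cusp adds or removes a pair with no arrows. No path continues if the strands of a right cusp are unpaired, or if the strands of a crossing are paired.

A crossing of nonzero degree carries $\rho$ along. If its degree is $1$, it may destroy an arrow, whose coordinate is then forgotten. If its degree is $-1$, it either creates an arrow with arbitrary coordinate $y$, or contributes a factor $q$. Nothing else changes.

Let $|c|=0$, with strand $i$ in $\alpha$ and strand $i+1$ in $\beta$. Let $\rho'$ be the pairing carried through the crossing. There are two cases.

\emph{Case 1: $\alpha\succ\beta$.} Since the strands are adjacent, $\alpha\to\beta$ is an arrow, and $h_{i,i+1}=u_{\alpha\beta}$ must vanish. The matrix $(1+xE)P$ equals $(1+xe_{\alpha\beta})P$ times a unipotent triangular matrix. So the new pairing is $\rho'$, the arrow $\alpha\to\beta$ disappears, and $u$ changes by \eqref{eq:conj} with $x\in\ff_q$. This is a graded return.

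\emph{Case 2: $\alpha\not\succ\beta$.} Now $\rho$ has no arrow between the two pairs, and $\rho'$ has the additional arrow $\beta\to\alpha$. For $x=0$ we pass to $\rho'$, and the new coordinate is zero. This is a departure. For $x\ne0$, the identity
\[
\begin{pmatrix}x&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}\begin{pmatrix}x&1\\0&-x^{-1}\end{pmatrix}
\]
shows that $(1+xE)P$ equals $1+x^{-1}e_{\beta\alpha}$ times a triangular matrix. So the pairing stays $\rho$, and $u$ changes by \eqref{eq:conj} for the arrow $\beta\to\alpha$, with parameter $x^{-1}$. This is a switch.

In both cases \eqref{eq:conj} is applied to two pairs that have no nonzero coordinate between them, and no third pair lies between them in the order $\succ$.

\begin{rem}
It follows that every pivot is a graded return. If there are two left cusps, the pivots are exactly the graded returns whose departure has degree $-1$. Counting reduced augmentations then gives $N_\Sigma(q)=(q-1)^{\ell-2}\sum_\rho(q-1)^{s(\rho)}q^{\nu(\rho)}$, where $s(\rho)$ is the number of switches of the ruling $\rho$. For $q=2$ this is the count in Theorem~\ref{thm:twobridge}.
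\end{rem}

\subsection{Proof of Theorem~\ref{thm:bridge}(1)}

There are now at most four pairs in each strip. The \emph{support} of $u$ is the graph of arrows with nonzero coordinate. If there are four pairs, number them so that $\alpha\succ\beta$ implies that $\alpha$ has the smaller number. The possible $4$-cycles are
\[
S_1=\{13,14,23,24\},\quad S_2=\{12,13,24,34\},\quad S_3=\{12,23,34,14\}.
\]
Attach to the first two the polynomials
\[
\Delta_1=u_{13}u_{24}-u_{14}u_{23},\qquad \Delta_2=u_{12}u_{24}+u_{13}u_{34}.
\]
The \emph{type} of $u$ is its support, together with the vanishing or not of $\Delta_1$ if the support is $S_1$, and of $\Delta_2$ if the support is $S_2$ or $S_2\cup\{14\}$. The type does not depend on the numbering.

We prove by descending induction on $j$ that $Z_j(d_\rho,h)$ is given by a polynomial in $\zz[q]$ that depends only on $j$, $\rho$ and the type of $u$.

\emph{Step 1.} Call $u$ \emph{simple} if its support has no $4$-cycle or equals $S_1$ or $S_2$. We show that every $u$ is conjugate to a simple element whose type is determined by the type of $u$. Suppose $u$ is not simple.

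If $u_{23}=0$, the support is $S_2\cup\{14\}$. Conjugation using $e_{24}$ removes $u_{14}$ and changes nothing else. Otherwise $u_{23}\neq0$ and one of $u_{12},u_{34}$ is nonzero. By symmetry assume $u_{12}\ne0$. Remove $u_{13}$ using $e_{23}$. If $u_{34}\neq0$, remove $u_{24}$ using $e_{34}$. Finally, if $u_{14}\ne0$, remove it using $e_{24}$, which is an arrow by convexity. The resulting support is $\{12,23,34\}$ if $u_{34}\ne0$. If $u_{34}=0$, the original support contained $S_1$, and the result is $\{12,23,24\}$.

\emph{Step 2.} Let $u$ be simple. We show that the number of choices in the next step that lead to each type is a polynomial determined by $\rho$ and the type of $u$. This is clear when a coordinate is forgotten or a zero coordinate is added.

Suppose an arrow is created with coordinate $y$. The new support depends only on whether $y=0$. If some $\Delta_r$ is part of the new type and the new arrow lies on $S_r$, then $\Delta_r$ vanishes for exactly one nonzero $y$. If the new arrow does not lie on $S_r$, then the vanishing of $\Delta_r$ was already part of the type of $u$.

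Suppose \eqref{eq:conj} is applied to $\alpha\to\beta$. Since $\succ$ has no cycles, each remaining pair $\gamma$ gives at most one coordinate that varies with $x$. That coordinate has a single root, which is nonzero exactly when $\gamma$ is joined to both $\alpha$ and $\beta$ in the support. If there are two nonzero roots, the support is $S_1$ or $S_2$, with $\alpha$ and $\beta$ at opposite corners. In $S_2$ these must be the corners $2$ and $3$, since no pair lies between them. The two roots then coincide exactly when the corresponding $\Delta_r$ vanishes. So the number of $x$ giving each support is determined by the type.

If $\Delta_r$ is part of the type for some $x$, then $\alpha$ and $\beta$ are again such opposite corners of $S_r$. Hence \eqref{eq:conj} preserves $\Delta_r$. Either the support of $u$ is $S_r$, and the vanishing of $\Delta_r(u)$ is part of the type of $u$. Or $\Delta_r(u)$ has at most one nonzero term, and the support decides. This completes the induction.

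Thus $Z_\Sigma\in\zz[q]$. By Proposition~\ref{prop:burnside}, its quotient by a monic polynomial is an integer at every prime power. The remainder must therefore vanish, so $N_\Sigma\in\zz[q]$. \qed

\section{Legendrian Knots with Many Cusps}\label{sec:many}

Let $\NN_n$ be the $\Lambda$-span of the functions $N_K$, where $K$ is a knot with rotation number zero that has a front with $n$ left cusps. Let $\NN$ be the sum of all the $\NN_n$. Write $\pp^1=\pp^1(\ff_q)$ and $\Gamma=\mathrm{PGL}_2(\ff_q)$. Note that $|\Gamma|=q(q^2-1)$ is a unit of $\Lambda$. Square brackets denote indicator functions, and linear maps are now written on the left.

\subsection{Fronts from words}

Let $W=\ff_q^n$, with standard flag $W_a$. A \emph{configuration} consists of complete flags $F,G$ in $W$ and a nilpotent endomorphism $u$ preserving both. Consider the following letters, for $1\le a<n$. Each is a relation on configurations, and so an operator on functions of configurations.
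\begin{itemize}
\item $T_a$ replaces $F_a$ by a different subspace, so that the result is a configuration. The letter $T_a'$ does the same for $G_a$.
\item $C_a$ requires $F_a=G_a$, and adds to $u$ any $Y$ with $Y(G_a)=0$ and $Y(W)\subset F_a$.
\item $C_a'$ requires $F_{a-1}\subset G_a$ and $F_a\subset G_{a+1}$, and adds any such $Y$ that also satisfies $Y(G_{a+1})\subset F_{a-1}$.
\end{itemize}
For a word $w$, let $\langle w\rangle$ count the sequences of configurations that follow $w$, begin with both flags standard and $u$ arbitrary, and end with $F=G$. Extend this $\Lambda$-linearly in $w$. The use of flags to describe closures of positive braids is standard \cite{STZ}.

\begin{lem}\label{lem:word}
There is a front $\Sigma_w$ with $n$ left cusps such that $Z_{\Sigma_w}(q)=\langle w\rangle$.
\end{lem}

\begin{proof}
Stack $n$ left cusps, each with a \emph{high} strand of potential $1$ and a \emph{low} strand of potential $0$. Move all high strands above all low strands, using one crossing of degree $-1$ for each two cusps. Then read $w$. For $T_a$, cross the $a$th and $(a+1)$st high strands, counted from the bottom. For $T_a'$ do the same with low strands. For $C_a$, move the lowest $a$ high strands below the highest $n-a$ low strands, and then back. For $C_a'$ do the same, omitting the two middle crossings. Finally undo the first step with crossings of degree $1$, and close with $n$ right cusps.

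In every state, $d$ is an isomorphism from the span of the high strands to the span of the low strands. Use it to identify both with $W$. Then $h$ becomes an endomorphism $u$. The lowest $a$ high strands span $F_a$, and the lowest $a$ low strands span $G_a$.

By (S2), a degree $0$ crossing acts as $T_a$ or $T_a'$. By (S3), a degree $-1$ crossing adds to $u$ any multiple of the matrix unit from its low strand to its high strand. By (S4), a degree $1$ crossing requires one entry of $d$ to vanish. Hence the first step produces each strictly triangular $u$ once, and the other blocks act as $C_a$ and $C_a'$. The last step requires $F=G$, and the conditions at the right cusps then hold automatically.
\end{proof}

Let $\Pi_a$ be multiplication by $[u(F_{a+1})\subset F_{a-1}]$. Where this condition fails, $T_a=0$. Where it holds, $(T_a-q)(T_a+1)=0$. Therefore
\begin{equation}\label{eq:Pi}
\Pi_a=\frac{T_a^3-(q^2-q+1)T_a}{q(q-1)}=\frac{(q^2+1)T_a^2-T_a^4}{q^2}.
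\end{equation}
Define $\Pi'_a$ from $G$ in the same way, and put $\Pi=\Pi_1\cdots\Pi_{n-1}$.

\begin{lem}\label{lem:knots}
For every word $w$, we have $\langle\Pi w\rangle\in\NN_n$.
\end{lem}

\begin{proof}
The $\Pi_a$ are commuting idempotents. By \eqref{eq:Pi}, each can be written with only odd powers, or with only even powers, of $T_a$. So for any permutation of the high strands, $\Pi$ is a $\Lambda$-combination of words that all induce that permutation. Choose the permutation so that the resulting fronts are connected, and apply Lemma~\ref{lem:word} and Proposition~\ref{prop:burnside}.
\end{proof}

\subsection{Points on a projective line}

Take $n=2k$, and begin every word with $\Pi\,C_2C_4\cdots C_{n-2}$. From then on we consider configurations with $F_{2i}=G_{2i}=W_{2i}$ and $u(W_{2i})\subset W_{2i-2}$. Call $V_i=W_{2i}/W_{2i-2}$ the $i$th \emph{cell}. The flags $F$ and $G$ give lines $x_i$ and $y_i$ in $V_i$, and $u$ induces maps $u_i\colon V_{i+1}\to V_i$. We record only the $x_i$, $y_i$ and $u_i$.

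\begin{lem}\label{lem:ops}
Each of the following operations is given by a $\Lambda$-combination of words.
\begin{enumerate}
\item $R_i$: replace $x_i$ by any line. Likewise $R_i'$ for $y_i$.
\item $D_i$: require $u_i(x_{i+1})\subset x_i$. Likewise $D_i'$ for $y$.
\item Replace $u_i$ by any linear map.
\item Replace $u_i$ by any linear map with $u_i(y_{i+1})\subset x_i$.
\item Require $u_i$ to be invertible, and apply $R_iR_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $R_i=1+T_{2i-1}$ and $D_i=\Pi_{2i}$. Operation (3) is $C_{2i}$ divided by a power of $q$.

For (4), apply (3), then require $u_i=0$, then apply $C'_{2i}$. To require $u_i=0$, apply a reduced word for the longest element of $S_4$ in the letters $T_{2i-1},T_{2i},T_{2i+1}$. A nilpotent map that preserves two opposite flags is zero, so this word acts as zero unless $u$ vanishes on $W_{2i+2}/W_{2i-2}$, that is, unless $u_i=0$. When $u_i=0$, its effect is undone by the operators $(T_a-q+1)/q$ in reverse order.

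For (5), put $R=R_iR_{i+1}$. Then $R(D_iR)^j=m^jR$, where $m$ is the number of pairs of lines that satisfy $D_i$. This number is $q+1$, $2q+1$ or $(q+1)^2$ when $u_i$ has rank $2$, $1$ or $0$. The differences are units of $\Lambda$, so $[u_i\text{ invertible}]$ is a polynomial in $m$ over $\Lambda$.
\end{proof}

We always start by applying all $R_i$ and $R_i'$, and (5) for all $i$. Then the lines are arbitrary and the $u_i$ are arbitrary isomorphisms. At the cost of a unit of $\Lambda$, we identify all the cells by the $u_i$, so that $x_i,y_i\in\pp^1$. At the end of a word we must have $x_i=y_i$ for all $i$. A final application of $R_i$ removes this condition for cell $i$.

\begin{proof}[Proof of Theorem~\ref{thm:bridge}(2)]
Take $k=4$. Apply $D_1,D_2,D_3,R_2,R_3,D_2$, and the same operations for $y$. Now $x=(a,b,b,a)$ and $y=(d,c,c,d)$, with $a,b,c,d\in\pp^1$ arbitrary. Apply (4) with $i=2$, and call the new map $g$. This imposes $g(c)\subset b$. Next, $R_2,D_1,D_2$ imposes $g(b)\subset a$, and $R_3',D_3',D_2'$ imposes $g(d)\subset c$. Then $R_3,D_3,R_2,D_2,R_1,D_1$ arranges that $g(a)\subset x_1$. Finish with (5) for $i=2$, followed by $R_4$. This makes $g$ invertible and leaves the single end condition $x_1=y_1$, which reads $g(a)=d$.

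So $g$ maps $a\mapsto d\mapsto c\mapsto b\mapsto a$. By Lemma~\ref{lem:knots}, $\NN_8$ contains the number of pairs $(g,a)\in\Gamma\times\pp^1$ with $g^4a=a$. Orbits of size one and of size two each contribute $|\Gamma|$ pairs. An orbit of size four can be normalized to begin $\infty\mapsto0\mapsto1$. Then $g(z)=1/(1+\theta z)$, and the orbit closes after four steps exactly when $1+2\theta=0$. The total is $|\Gamma|\,(2+[q\text{ odd}])$. This is not a rational function of $q$, so some generator $N_K$ of $\NN_8$ is not a polynomial.
\end{proof}

\subsection{Planar diagrams}

Suppose all $u_i$ are invertible. For a partition $\PP$ of the cells, let $\delta_\PP(x)$ be the indicator that the lines $x_i$ in each block are carried to one another by the $u_j$. A block of a noncrossing partition is \emph{outer} if it does not lie between two elements of another block.

\begin{lem}\label{lem:noncrossing}
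If $\PP$ is noncrossing, some product of the $R_i$ and $D_i$ sends $\phi$ to $\delta_\PP\phi$, for every function $\phi$ that involves $x_i$ only for $i$ in outer blocks.
\end{lem}

\begin{proof}
If all blocks are intervals, use the $D_i$. Otherwise choose consecutive elements $l<m$ of a block with $m-l>1$ minimal. The blocks between them are intervals. Merge these into the block of $l$, giving a noncrossing partition $\PP'$ with fewer blocks. By induction we can produce $\delta_{\PP'}\phi$. Apply $R_i$ for $l<i<m$, and then the $D_i$ within those intervals.
\end{proof}

A \emph{diagram} consists of noncrossing partitions $\PP,\PP',\QQ,\QQ'$ of the cells, a set $S$ of indices called \emph{cuts}, and a set $J$ of cells. We require that for $i\in S$ the cells $i$ and $i+1$ are singletons of $\PP$ and $\QQ$ and are not in $J$. We also require that each cell of $J$ lies in outer blocks of $\QQ$ and $\QQ'$. The \emph{value} of the diagram is
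\[
\sum_{x,y\in(\pp^1)^k}\ \sum_{g\in\Gamma^S}\delta_\PP(x)\,\delta_{\PP'}(y)\,\delta^g_\QQ(x)\,\delta^g_{\QQ'}(y)\prod_{j\in J}[x_j=y_j].
\]
Here $\delta$ is computed with all $u_i=1$, while $\delta^g$ uses $u_i=g_i$ for $i\in S$.

\begin{lem}\label{lem:diagram}
The value of every diagram lies in $\NN$.
\end{lem}

\begin{proof}
Produce $\delta_\PP(x)\delta_{\PP'}(y)$ by Lemma~\ref{lem:noncrossing}. At each cut apply (3) and (5). The operator $R_iR_{i+1}$ contributes only a factor $(q+1)^2$ here. The $R_i$ and $D_i$ are symmetric operators. So applying the products for $\QQ$ and $\QQ'$ in reverse order multiplies the end condition $\prod_{j\in J}[x_j=y_j]$ by $\delta^g_\QQ(x)\delta^g_{\QQ'}(y)$.
\end{proof}

Picture the cells along a line $L$, with the $x_i$ on its upper side and the $y_i$ on its lower side. Disjoint wires above $L$ give $\PP$, and disjoint wires below it give $\PP'$. A single cell in $J$ lets a wire pass through $L$.

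We use two kinds of \emph{box}. Each occupies consecutive cells, labeled $-s,\dots,-1,1,\dots,s$, with one cut $g$ between $-1$ and $1$. In each box $\QQ$ has the blocks $\{-j,j\}$ for $2\le j\le s$. Cells not mentioned are singletons, unless wires are attached to them. We ignore factors $q+1$ from unused lines.

A \emph{reading box} has upper terminals $x_{\pm2},\dots,x_{\pm s}$. Its value is
\[
\sum_g\prod_{j=2}^s[gx_j=x_{-j}].
\]

In a \emph{crossing box}, $\PP$ has the blocks $\{-j,j\}$ for $2\le j\le s-1$. Both $\PP'$ and $\QQ'$ have the block $\{-(s-1),s-1\}$, and $-s\in J$. The upper terminals are $a=x_{s-1}$ and $b=x_s$. The lower terminals are $d=y_{-s}$ and $c=y_{s-1}$. Thus $a,b,c,d$ are in cyclic order around the box. If $\mathrm{fix}(g)$ is the number of fixed points of $g$ in $\pp^1$, the value is
\[
\sum_g\mathrm{fix}(g)^{s-3}\,[ga=a]\,[gc=c]\,[gb=d].
\]
When $g$ has a fixed point, $\mathrm{fix}(g)\in\{1,2,q+1\}$, and then
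\[
[\mathrm{fix}(g)=1]=(\mathrm{fix}(g)-2)(\mathrm{fix}(g)-q-1)/q.
\]
So a $\Lambda$-combination of the crossing boxes with $s=3,4,5$ has value
\[
U=\#\{g\in\Gamma:\ \mathrm{fix}(g)=1,\ ga=a,\ gc=c,\ gb=d\}.
\]
The next identity allows wires to cross.

\begin{lem}\label{lem:cross}
For all $a,b,c,d\in\pp^1$,
\begin{align*}
[a=c][b=d]={}&[a=c]-[a=b=c]-[a=c=d]\\
&+(q+1)[a=b=c=d]-U .
\end{align*}
\end{lem}

\begin{proof}
Both sides vanish if $a\neq c$. Otherwise put $a=c=\infty$. Then $U$ counts the nonzero translations taking $b$ to $d$. It equals $q-1$ if $b=d=\infty$, equals $0$ if exactly one of $b,d$ is $\infty$, and equals $[b\ne d]$ otherwise. The identity holds in each case.
\end{proof}

\begin{prop}\label{prop:system}
Consider a finite system of equations of the forms $z_l=z_m$ and $g_jz_l=z_m$, in unknowns $z_l\in\pp^1$ and $g_j\in\Gamma$. Its number of solutions lies in $\NN$.
\end{prop}

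\begin{proof}
Identify the unknowns that are declared equal. Place a reading box on $L$ for each $g_j$, with one pair of terminals for each equation involving $g_j$. For each $z_l$, join the terminals that represent it by a tree of wires. An unknown with no terminals contributes a factor $q+1$. Draw the trees in general position, so that they meet only in transverse double points.

Reroute $L$ by finger moves so that it passes through every double point, with two ends on each side, and meets the wires transversally elsewhere. Then straighten $L$ by a homeomorphism of the plane. Apply Lemma~\ref{lem:cross} at each double point. The first four terms reconnect the four ends without a crossing, and the fifth is a combination of crossing boxes. In every resulting term the wires are disjoint, so they give noncrossing partitions on both sides of $L$. Put a cell of $J$ wherever a wire meets $L$. Each term is then a power of $q+1$ times the value of a diagram, and Lemma~\ref{lem:diagram} applies.
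\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

Point counts add over a decomposition into locally closed subschemes, so we may assume that $X$ is affine. After introducing extra coordinates, $X$ is defined by equations of the forms $x=0$, $x=1$, $xy=z$ and $x+y=z$.

Take three distinct unknown points of $\pp^1$, and name them $0,1,\infty$. They determine a coordinate on $\pp^1$. Take one more unknown point, different from $\infty$, for each coordinate of $X$. For such points $x,y,z$ we have
\begin{align*}
[xy=z]&=[x=0][z=0]+\sum_{g}[g\infty=\infty][g0=0][g1=x][gy=z],\\
[x+y=z]&=[x=0][y=z]\\
&\qquad+[x\ne0]\sum_g[g\infty=\infty][g0=x][gy=z]\,(2-\mathrm{fix}(g)).
\end{align*}
The second formula holds because an affine map other than the identity has $\mathrm{fix}(g)=1$ if it is a translation, and $\mathrm{fix}(g)=2$ otherwise.

Write $\mathrm{fix}(g)=\sum_v[gv=v]$, and write each inequality as $1$ minus an equality. Multiply the indicators of all these conditions and sum over the unknowns. This expresses $|\Gamma|\cdot\#X(\ff_q)$ as an integer combination of the numbers in Proposition~\ref{prop:system}. Hence $\#X(\ff_q)\in\NN$.

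Conversely, the pairs $(\eps,H)$ counted by $Z_\Sigma(q)$ are the $\ff_q$-points of an affine scheme of finite type over $\zz$. Now apply Proposition~\ref{prop:burnside}. \qed

\begin{cor}\label{cor:char2}
There is a Legendrian knot $K$ such that, for every $m\ge1$, the sequence $N_K(2^{mr})$, $r\ge1$, is not given by a rational function of $2^{mr}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:universal} to an elliptic curve $X$ over $\ff_2$, and put $a_r=2^r+1-\#X(\ff_{2^r})$. If the corollary failed for all the knots $K_i$, then for a common $m$ the sequence $a_{mr}$ would be a rational function of $2^{mr}$. By Hasse's bound $|a_r|\le2^{r/2+1}$, it would then be bounded. This contradicts $a_{2r}=a_r^2-2^{r+1}$.
\end{proof}

\end{document}
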